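\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Discreteness via truncated thresholds]{Discreteness of log discrepancies via truncated thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
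\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\begin{abstract}
We give a short proof of Kawakita's discreteness theorem for log discrepancies on a fixed pair, by a numerical test for log canonicity and without the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}
The singularities of a triple $(X,\Delta,\fa)$ are measured by its log discrepancies $a_E(X,\Delta,\fa)$, where $E$ runs through the set $\cD_X$ of divisors over $X$. When the boundary and the exponents are rational, these numbers have a common denominator. Otherwise they may be dense in $\bR$. In connection with Shokurov's conjecture on the ascending chain condition for minimal log discrepancies, Kawakita showed that log canonicity prevents any accumulation, even when the ideals vary. The aim of this paper is a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{K14}}]\label{thm:main}
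Fix a pair $(X,\Delta)$ and $r_1,\ldots,r_e\in\bR_{\ge0}$. Every bounded interval contains only finitely many elements of
\begin{align*}
\{a_E(X,\Delta,\prod_j\fa_j^{r_j})\mid\fa_j\subset\cO_X,\ E\in\cD_X,\ \textrm{$(X,\Delta,\prod_j\fa_j^{r_j})$ lc at $\eta_{c_X(E)}$}\}.
\end{align*}
In particular this set is discrete in $\bR$.
\end{theorem}

The idea of \cite{K14}, which we retain, is to perturb the coefficients uniformly without losing log canonicity. There one passes to a terminal model by \cite{BCHM10}, and forms a generic limit of a sequence of singularities and ideals following \cite{dFEM10}, \cite{dFEM11}, \cite{dFM09}, \cite{Kl08}. Divisors computing minimal log discrepancies on the limit are then carried back to the sequence, where the ideal-adic semi-continuity theorem of \cite{dFEM10}, \cite{Kl08} is applied. Libgober and Musta\c{t}\u{a} \cite{LM11} had earlier used generic limits to study polytopes of log canonical exponents on smooth varieties. Nakamura \cite{N16} and Han, Liu and Shokurov \cite[Theorem 5.6]{HLS} obtained perturbations which are uniform in $X$ as well, by means of the much deeper results of \cite{HMX14}.

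Our proof rests on one sequence of numbers. At a closed point with ideal $\fm$, let $t_l$ be the threshold of $\fm$ with respect to $(X,\Delta,\prod_j(\fa_j+\fm^l)^{r_j})$. In Section \ref{sec:threshold} we show that
\begin{align*}
\textit{the triple is lc at the point if and only if $t_l=t_{l+1}\ge0$ for some $l$.}
\end{align*}
For each $l$ this condition is constructible in the Taylor coefficients of generators of the $\fa_j$, which lets us bound $l$ by compactness. It is also rational and piecewise linear in $\Delta$ and the $r_j$, which gives the perturbation. This is done in Section \ref{sec:discrete}, and two consequences are recorded in Section \ref{sec:ext}.

Thus we need no terminal model, no construction of a limit singularity from Hilbert schemes, and no transfer of divisors computing minimal log discrepancies. The semi-continuity theorem is not quoted either, its role being played by the short Lemma \ref{lem:two}. The two substantial inputs are resolution of singularities, used over complete local rings as in \cite{K14}, and the torsion-free theorem of Ambro and Fujino.

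The ground field $k$ is algebraically closed and has characteristic zero.

\section{Log discrepancies}\label{sec:ld}
By a \textit{pair} $(X,B)$ we mean a normal variety $X$ of positive dimension with an $\bR$-divisor $B\ge0$ such that $K_X+B$ is $\bR$-Cartier. Let $\fc=\prod_i\fc_i^{u_i}$ be a finite formal product of ideals with $u_i\in\bR_{\ge0}$. Factors with exponent zero are always discarded. For a prime divisor $E$ on a resolution $\pi\colon Y\to X$, we put $c_X(E)=\pi(E)$, $\ord_E\fc=\sum_iu_i\ord_E\fc_i$ and
\begin{align*}
a_E(X,B,\fc)=1+\ord_E(K_Y-\pi^*(K_X+B))-\ord_E\fc.
\end{align*}
The zero ideal has order $\infty$. The triple is \textit{log canonical} (\textit{lc}) at a point $x$ if $a_E(X,B,\fc)\ge0$ whenever $x\in c_X(E)$. This is an open condition on $x$. We write $\eta_Z$ for the generic point of $Z$.

Log resolutions of varieties are taken to be projective. Recall that if $a_E\ge0$ for every prime divisor $E$ on a log resolution, then $a_E\ge0$ for every $E\in\cD_X$. This holds for exponents of any sign.

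We shall also meet ideals on $\hat X=\Spec\hat\cO_{X,x}$ for a closed point $x$. A log resolution $Y$ of $(X,B)$ pulls back to a regular scheme over $\hat X$, and log discrepancies over $\hat X$ are defined by the pull-back of the crepant boundary on $Y$. The following foundational facts are in \cite{T08} and \cite[Section 2, Appendix A]{dFEM11}; see also \cite[Section 2.1]{Kl13}. Non-zero ideals on $\hat X$ have log resolutions. The formula for the log discrepancy of a blow-up holds over $\hat X$, and hence so does the criterion just recalled. A log resolution of a triple on $X$ pulls back to one on $\hat X$ with the same orders and log discrepancies.

The other result which we quote is the torsion-free theorem. For a simple normal crossing (snc) divisor $S$ on a smooth variety $Y$, a \textit{stratum} of $(Y,S)$ is either $Y$ or an irreducible component of an intersection of components of $S$.

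\begin{theorem}[{\cite[Theorem 3.2]{A03}, \cite[Theorem 6.3(i)]{F11}}]\label{thm:torsion}
Let $\pi\colon Y\to X$ be a projective morphism from a smooth variety, $\Theta$ an $\bR$-divisor on $Y$ with snc support and coefficients in $[0,1]$, and $L$ a Cartier divisor such that $L-(K_Y+\Theta)$ is $\pi$-semi-ample. Then the support of any non-zero local section of $R^q\pi_*\cO_Y(L)$ contains the generic point of the image of a stratum of $(Y,\lfloor\Theta\rfloor)$.
\end{theorem}

It is used only for the next variant of the Koll\'ar--Shokurov connectedness theorem, whose proof is the usual one of Ambro and Fujino. For klt $(X,B)$ one has $S=0$ below, and Kawamata--Viehweg vanishing suffices.

\begin{lemma}\label{lem:connected}
Let $(X,B)$ be an lc pair, $\fc$ a formal product of non-zero ideals, and $\pi\colon Y\to X$ a log resolution of $(X,B,\fc)$. Let $N$ be the union of the prime divisors $E$ on $Y$ with $a_E(X,B,\fc)<0$. Then every non-empty fibre of $N\to X$ is connected.
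\end{lemma}

\begin{proof}
Replace $\fc$ by $\fc^{1-\delta}$ for a small $\delta>0$. This leaves $N$ unchanged, and now every $E$ on $Y$ with $a_E(X,B,\fc)=0$ has $\ord_E\fc=0$. Let $S$ be the sum of these $E$, and put $C=\sum_E(\ord_E\fc)E$. Then $\Supp C=\pi^{-1}(Z)$, where $Z$ is the union of the zero loci of the factors of $\fc$. Since $(X,B)$ is lc, $\pi(N)\subset Z$. Since $S+C$ has snc support and $S$, $C$ share no component, no stratum of $(Y,S)$ is mapped into $Z$.

Write $K_Y+\Gamma=\pi^*(K_X+B)+C$ and $S-\lfloor\Gamma\rfloor=A-M$, where $A,M\ge0$ share no component. Then $A$ is exceptional, $\Supp M=N$, and
\begin{align*}
A-M-(K_Y+S+\{\Gamma\})=-\pi^*(K_X+B)-C
\end{align*}
is $\pi$-semi-ample. In the exact sequence
\begin{align*}
\cO_X=\pi_*\cO_Y(A)\to\pi_*\cO_M(A)\to R^1\pi_*\cO_Y(A-M),
\end{align*}
the middle term is supported in $Z$, so the second map is zero by Theorem \ref{thm:torsion}. The first map is therefore surjective. It factors through the subsheaf $\pi_*\cO_M$, so $\cO_X\to\pi_*\cO_M$ is surjective, and Stein factorisation gives the assertion.
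\end{proof}

\section{Truncated thresholds}\label{sec:threshold}
Throughout this section we fix an lc pair $(X,B)$, a closed point $x$ with ideal $\fm$, and $s_1,\ldots,s_e\in\bR_{\ge0}$. For ideals $\fa_1,\ldots,\fa_e$ in $\cO_X$ or in $\hat\cO_{X,x}$, we put
\begin{align*}
\fa^s=\prod_j\fa_j^{s_j},\qquad\fa_{(l)}^s=\prod_j(\fa_j+\fm^l)^{s_j}\quad(l\ge1).
\end{align*}
In either case $\fa_j+\fm^l$ may be regarded as an ideal sheaf on $X$ which is trivial outside $x$.

\begin{definition}
The $l$-th \textit{truncated threshold} is
\begin{align}\label{eqn:t}
t_l=\min_{c_X(E)=x}\frac{a_E(X,B,\fa_{(l)}^s)}{\ord_E\fm}.
\end{align}
\end{definition}

The minimum is attained on any log resolution $Y$ of $(X,B,\fa_{(l)}^s\fm)$. Indeed, let $t$ be the minimum over the divisors on $Y$ with centre $x$. The other divisors on $Y$ have $\ord_E\fm=0$ and non-negative log discrepancy. So $a_E(X,B,\fa_{(l)}^s)-t\ord_E\fm\ge0$ for all $E$ on $Y$, and hence for all $E\in\cD_X$. Pulling back $Y$, we see that $t_l$ can be computed over $\hat X$ as well.

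Clearly $t_1\ge t_2\ge\cdots$, and all $t_l\ge0$ if $(X,B,\fa^s)$ is lc at $x$. If $t_l\ge0$, then $(X,B,\fa_{(l)}^s\fm^{t_l})$ is lc.

The next lemma removes a truncation. It is a form of the semi-continuity in \cite[Theorem 32]{Kl08} and \cite[Theorem 1.4]{dFEM10}, and the use of connectedness for this purpose comes from \cite{dFEM10}. We shorten the argument by mixing the two ideals, as in the summation formula for multiplier ideals \cite{M02}.

\begin{lemma}\label{lem:two}
Let $\fa,\fb\subset\cO_X$ be non-zero ideals, $\fc$ a formal product and $u>0$. Suppose that $(X,B,\fc(\fa+\fb)^u)$ is lc at $x$, and that a divisor $F$ with centre $x$ satisfies
\begin{align*}
a_F(X,B,\fc(\fa+\fb)^u)=0,\qquad\ord_F\fa<\ord_F\fb.
\end{align*}
Then $(X,B,\fc\fa^u)$ is lc at $x$.
\end{lemma}

\begin{proof}
Shrink $X$ so that $(X,B,\fc(\fa+\fb)^u)$ is lc. Take a log resolution $Y$ of $(X,B)$, $\fc$, $\fa$, $\fb$ and $\fa+\fb$ on which $F$ appears, and write
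\begin{align*}
\fa\cO_Y=(\fa+\fb)\cO_Y(-D_\fa),\qquad\fb\cO_Y=(\fa+\fb)\cO_Y(-D_\fb).
\end{align*}
The effective divisors $D_\fa$ and $D_\fb$ are disjoint, because their ideals add up to $\cO_Y$. For $0\le\varepsilon\le u$ we have
\begin{align*}
a_E(X,B,\fc\fa^{u-\varepsilon}\fb^\varepsilon)=a_E(X,B,\fc(\fa+\fb)^u)-(u-\varepsilon)\ord_ED_\fa-\varepsilon\ord_ED_\fb.
\end{align*}
So the union $N_\varepsilon$ of the divisors on $Y$ for which this number is negative lies in $\Supp D_\fa\sqcup\Supp D_\fb$. For $\varepsilon>0$ it contains $F$, which is a component of $D_\fb$.

If $(X,B,\fc\fa^u)$ were not lc at $x$, then $N_0$ would contain a component $G$ of $D_\fa$ meeting the fibre over $x$. For small $\varepsilon>0$, $N_\varepsilon$ would contain both $F$ and $G$, and its fibre over $x$ would be disconnected. This contradicts Lemma \ref{lem:connected}.
\end{proof}

\begin{proposition}\label{prp:test}
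Let $\fa_j\subset\cO_X$. If $t_l=t_{l+1}\ge0$ for some $l$, then $(X,B,\fa^s)$ is lc at $x$.
\end{proposition}

\begin{proof}
We may assume that all $s_j>0$. Put $t=t_l=t_{l+1}$ and let $F$ attain the minimum $t_l$. The triple $(X,B,\fa_{(l+1)}^s\fm^t)$ is lc, so
\begin{align*}
0\le a_F(X,B,\fa_{(l+1)}^s\fm^t)\le a_F(X,B,\fa_{(l)}^s\fm^t)=0.
\end{align*}
Hence $\ord_F(\fa_j+\fm^{l+1})=\ord_F(\fa_j+\fm^l)$ for every $j$, which forces $\ord_F\fa_j<\ord_F\fm^{l+1}$. By Lemma \ref{lem:two} we can replace the factors $\fa_j+\fm^{l+1}$ by $\fa_j$ one after another. At each step the triple stays lc at $x$ and $F$ keeps log discrepancy zero. Thus $(X,B,\fa^s\fm^t)$ is lc at $x$, and so is $(X,B,\fa^s)$.
\end{proof}

The converse holds even for formal ideals. The argument is the familiar one for approximating thresholds by truncation; compare \cite[Proposition 2.5]{dFM09}.

\begin{proposition}\label{prp:stop}
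Let $\fa_j\subset\hat\cO_{X,x}$. If $t_l\ge0$ for all $l$, then $t_l$ is constant for large $l$.
\end{proposition}

\begin{proof}
We may assume that all $s_j>0$. Let $E$ be a divisor over $\hat X$ with centre $x$. Letting $l\to\infty$ in $a_E(\hat X,B,\fa_{(l)}^s)\ge0$, we find that all $\fa_j\ne0$ and that $a_E:=a_E(\hat X,B,\fa^s)\ge0$.

Take a log resolution of $(\hat X,B,\fa^s\fm)$. A prime divisor $G$ on it whose centre is not $x$ meets a component $H$ of the closed fibre. Blow up a component of $G\cap H$, and then repeatedly the intersection of the last exceptional divisor with the strict transform of $G$. We obtain divisors with centre $x$ and log discrepancies $a_H+ma_G$ for all $m\ge1$, so $a_G\ge0$.

Therefore, just as for (\ref{eqn:t}), the ratio $a_E/\ord_E\fm$ attains a minimum $t$ among the divisors with centre $x$, say at $F$. We have $t\le t_l$ for all $l$, and $F$ gives $t_l\le t$ as soon as $l\ge\max_j\ord_F\fa_j$.
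\end{proof}

\section{Discreteness}\label{sec:discrete}
We now prove Theorem \ref{thm:main}. The lc locus of $(X,\Delta)$ contains all the points $\eta_{c_X(E)}$ in question, and it has a finite affine open cover. So we may assume that $X$ is affine, that $(X,\Delta)$ is lc, and that all $r_j>0$.

We let the boundary vary together with the exponents. Put
\begin{align*}
P=\{(B,s)\mid\textrm{$(X,B)$ an lc pair},\ \Supp B\subset\Supp\Delta,\ s\in\bR_{\ge0}^e\}.
\end{align*}
The divisors $B$ supported in $\Supp\Delta$ for which $K_X+B$ is $\bR$-Cartier form a rational affine space, on which each $a_E(X,B)$ is a rational affine function. Hence a log resolution of $(X,\Delta)$ exhibits $P$ as a rational polyhedron. It contains the point $v_0=(\Delta,r)$.

\begin{theorem}\label{thm:polytope}
There exists a rational polytope $Q$ with $v_0\in Q\subset P$ which has the following property. For any closed point $x$ and any $\fa_1,\ldots,\fa_e\subset\cO_X$ such that $(X,\Delta,\fa^r)$ is lc at $x$, the triple $(X,B,\fa^s)$ is lc at $x$ for all $(B,s)\in Q$.
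\end{theorem}

Let $d=\dim X$ and let $z=(z_1,\ldots,z_n)$ generate the coordinate ring of $X$. With variables $c_{ij\alpha}$ indexed by $1\le i\le d$, $1\le j\le e$ and $\alpha\in\bZ_{\ge0}^n$, we form the affine scheme
\begin{align*}
T=X\times\Spec k[c_{ij\alpha}].
\end{align*}
A geometric point $p\in T(K)$ consists of a point $x\in X(K)$ and values $c_{ij\alpha}\in K$. It defines the ideals
\begin{align*}
\fa_j=\Bigl(\sum_\alpha c_{ij\alpha}(z-z(x))^\alpha\Bigm|1\le i\le d\Bigr)\subset\hat\cO_{X_K,x}.
\end{align*}
We regard their $l$-th truncated threshold on $X_K$ as a function $t_l^p\colon P\to\bR$ of $(B,s)$.

\begin{lemma}\label{lem:constructible}
For each $l$, there is a finite partition of $T$ into constructible subsets on each of which $t_l^p$ is independent of $p$. Every $t_l^p$ is the minimum of finitely many rational affine functions.
\end{lemma}

\begin{proof}
The ideals $\fm$ and $\fa_j+\fm^l$ depend only on the image of $p$ in the variety $T_l=X\times\Spec k[c_{ij\alpha}\mid|\alpha|<l]$, and they are the restrictions of ideals on $X\times T_l$. By Noetherian induction, it is enough to treat a dense open subset of a given smooth irreducible locally closed subset $Z$ of $T_l$. Take a log resolution of $(X\times Z,\Delta\times Z)$ and these ideals. By generic smoothness, after shrinking $Z$ it restricts on every geometric fibre over $Z$ to a log resolution with the same orders and log discrepancies. The minimum (\ref{eqn:t}) is attained on this resolution, which gives both assertions.
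\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
The sets
\begin{align*}
U_l=\{p\mid t_l^p(v_0)<0\ \textrm{ or }\ t_l^p(v_0)=t_{l+1}^p(v_0)\}
\end{align*}
are constructible by Lemma \ref{lem:constructible}, and they cover $T$ by Proposition \ref{prp:stop}. An affine scheme is compact in the constructible topology \cite[Tag 0901]{St}, so
\begin{align}\label{eqn:cover}
T=U_1\cup\cdots\cup U_{l_0}
\end{align}
for some $l_0$. (This compactness is our substitute for the generic limit.)

Only finitely many pairs of functions $(t_l^p,t_{l+1}^p)$ occur with $l\le l_0$. For each of them, the set
\begin{align*}
\{v\in P\mid t_l^p(v)=t_{l+1}^p(v)\ge0\}
\end{align*}
is a finite union of rational polyhedra by Lemma \ref{lem:constructible}. Whenever this set contains $v_0$, choose one of these polyhedra which contains $v_0$. Let $Q$ be the intersection of $P$, the chosen polyhedra and a rational cube containing $v_0$.

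Suppose that $(X,\Delta,\fa^r)$ is lc at $x$. The fibre over $x$ of the blow-up of $\fa_j$ has dimension less than $d$, so $d$ general linear combinations of generators of $\fa_j$ generate its pull-back along this fibre. The ideal they generate has the same order as $\fa_j$ along every $E$ with $x\in c_X(E)$. We may thus assume that each $\fa_j$ has $d$ generators, so that $x$ and the $\fa_j$ come from a point $p\in T(k)$.

All $t_l^p(v_0)$ are non-negative, so (\ref{eqn:cover}) gives $t_l^p(v_0)=t_{l+1}^p(v_0)\ge0$ for some $l\le l_0$. Then $t_l^p=t_{l+1}^p\ge0$ on the whole of $Q$, and Proposition \ref{prp:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{HLS}, we decompose into rational data. Write $v_0=\sum_\nu\lambda_\nu(B_\nu,s_\nu)$ as a convex combination of vertices of $Q$ with all $\lambda_\nu>0$. Choose a positive integer $q$ such that every $q(K_X+B_\nu)$ is Cartier and every $qs_\nu$ lies in $\bZ^e$.

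If $(X,\Delta,\fa^r)$ is lc at $\eta_{c_X(E)}$, then it is lc at some closed point of $c_X(E)$. By Theorem \ref{thm:polytope}, the numbers $a_E(X,B_\nu,\fa^{s_\nu})\in q^{-1}\bZ$ are non-negative. Hence
\begin{align*}
a_E(X,\Delta,\fa^r)=\sum_\nu\lambda_\nu a_E(X,B_\nu,\fa^{s_\nu})\in\sum_\nu\frac{\lambda_\nu}{q}\bZ_{\ge0}.
\end{align*}
The set on the right is independent of $E$ and the $\fa_j$, and it has only finitely many elements below any bound.
\end{proof}

\section{Consequences}\label{sec:ext}
Fix again an arbitrary pair $(X,\Delta)$ and $r\in\bR_{\ge0}^e$. For an irreducible closed subset $Z\subsetneq X$, the \textit{minimal log discrepancy} $\mld_{\eta_Z}(X,\Delta,\fa^r)$ is the infimum of the log discrepancies of the divisors with centre $Z$ if the triple is lc at $\eta_Z$, and is $-\infty$ otherwise. We recover Kawakita's case of Shokurov's conjecture.

\begin{corollary}[{\cite[Theorem 1.2]{K14}}]
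As $Z$ and the $\fa_j$ vary, $\mld_{\eta_Z}(X,\Delta,\fa^r)$ takes only finitely many values.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to give an upper bound. Fix a log resolution $Y$ of $(X,\Delta)$ with crepant boundary $\sum_ib_iE_i$. Blowing up a point of $Y$ over $\eta_Z$ produces a divisor with centre $Z$ and log discrepancy at most $\dim X+\sum_i|b_i|$.
\end{proof}

The covering (\ref{eqn:cover}) also gives directly the uniform version of ideal-adic semi-continuity for log canonicity, which is usually derived from generic limits.

\begin{corollary}\label{cor:uniform}
There exists an integer $m$ such that, for every closed point $x$ and all $\fa_j\subset\cO_X$, the triple $(X,\Delta,\fa^r)$ is lc at $x$ if and only if $(X,\Delta,\fa_{(m)}^r)$ is.
\end{corollary}

\begin{proof}
We may work in the setting of Section \ref{sec:discrete}, with $d$ generators for each $\fa_j$. Take any $m>l_0$. If $(X,\Delta,\fa_{(m)}^r)$ is lc at $x$, then $t_1\ge\cdots\ge t_m\ge0$. So $t_l=t_{l+1}\ge0$ for some $l\le l_0$ by (\ref{eqn:cover}), and Proposition \ref{prp:test} applies. The converse is clear.
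\end{proof}

\begin{remark}
For the ideal of a line through the origin of $\bA^2$ with exponent $s$, one has $t_l=\min\{2-s,\,1+l(1-s)\}$. This sequence is constant for $s\le1$. For $s>1$ it decreases strictly, but stays non-negative while $l\le1/(s-1)$. Hence $m$ in Corollary \ref{cor:uniform} must depend on the exponents. The condition $t_l=t_{l+1}\ge0$, in contrast, implies log canonicity for all exponents with the same $l$, and this is what allows the perturbation.
\end{remark}

\end{document}
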